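# Valid Bayesian Inference from GWAS Summary Statistics: A Square-Root Threshold for the Reference Panel

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian polygenic risk scores combine summary statistics on $p$ variants with linkage disequilibrium (LD) estimated from a separate reference panel. The usual Gaussian likelihood ignores the error in this estimate and can produce an improper posterior. The exact likelihood is a mixture over a $p\times p$ matrix that the panel is often far too small to determine. We prove that this mixture is nevertheless Gaussian up to relative entropy $\varepsilon p$, for all but $O_\varepsilon(\sqrt p)$ panel sizes. The result holds for every prior on well-conditioned LD matrices and every finite-variance normal scale mixture of effect sizes. The resulting corrected likelihood recovers the exact posterior means and inclusion probabilities, on average over variants. We then remove the prior on LD. Given $O(\sqrt p)$ more reference individuals and a slightly larger association study, any estimator is matched in risk, simultaneously at every LD matrix, by a calibrated posterior built on a Gaussian likelihood. The order $\sqrt p$ is sharp in all three results.

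## 1 Introduction

A polygenic risk score (PRS) is usually trained without individual-level data. A genome-wide association study (GWAS) supplies marginal effect estimates for $p$ single nucleotide polymorphisms (SNPs), and a reference panel of $n$ other individuals supplies their LD. The standard Bayesian approach inserts the estimated LD matrix into the Gaussian likelihood of Zhu and Stephens (2017).

Dun et al. (2024) showed that this substitution can make the posterior improper, and they restored propriety by projecting the summary statistics onto the column space of the reference LD matrix. Their underlying question was how to draw valid inference on effect sizes from two samples of one population. Propriety is only the first requirement. Their experiments also indicate that the projection discards useful information, and they left open how it should be used.

Existing theory treats very sparse signals or particular estimators. Li et al. (2022) obtain minimax rates and confidence intervals when the number of causal SNPs is small relative to both sample sizes, and they show that the panel inflates the variance. Zhao et al. (2024), Su et al. (2024) and Fu et al. (2024) give exact asymptotics for ridge or lasso estimators when $n$ is proportional to $p$. In communication theory, treating the error in an estimated matrix as Gaussian noise is a classical way to bound information from below (Médard, 2000; Hassibi and Hochwald, 2003). Krzakala et al. (2013) analyze the case of independent entrywise errors by the replica method. These results do not identify the exact posterior for a polygenic trait under general LD. Nor do they say whether some entirely different procedure could beat every Gaussian likelihood.

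This article answers both questions. First, we show that a Gaussian likelihood with different matrices in its mean and covariance is correct to leading order, and that its posterior agrees with the exact one. We assume no sparsity, banding, independence or invariance of the LD matrix, and we do not need to estimate it consistently. Second, we prove a complete class theorem: Gaussian likelihoods can match any procedure while being calibrated, at every fixed LD matrix. Finally, we show that a panel of order $\sqrt p$, which suffices for these conclusions, is also necessary.

The main tool is a bound on the predictive distributions of an arbitrary mixture of well-conditioned centered Gaussians. After a number of observations that does not grow with the dimension, the predictive distribution is close to a single Gaussian in relative entropy per coordinate.

## 2 Bayesian PRS Modeling with an Unknown LD Matrix

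In this section we place an arbitrary prior on the population and compare the exact posterior with a Gaussian approximation. Section 3 removes this prior.

### 2.1 Sampling Model for Summary Statistics and Reference Data

Our sampling model is the population-level likelihood $\beta_{\rm sum}\mid\beta,D\sim\mathcal N(D\beta,D/N)$ of Zhu and Stephens (2017), which is Equation (3) of Dun et al. (2024). Here $D$ is the population LD matrix and $N$ is the GWAS sample size. Multiplying the effects and the summary statistics by $\sqrt{p/h^2}$, where $h^2$ is the heritability, gives

$$b=D\beta+\sqrt v\,D^{1/2}z,\qquad z\sim\mathcal N(0,I_p),\qquad v=\frac{p}{Nh^2}.\tag{1}$$

The panel $R_n=(x_1,\dots,x_n)$ consists of independent draws from a population $F$ with mean zero and covariance $D$. The objects $\beta$, $z$ and $(F,x_1,x_2,\dots)$ are independent. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_{\rm F}$ for the Frobenius norm, and $h(\cdot)$ for differential entropy.

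**Assumption 1.** The effects $\beta_j$ are independent with a known law $\pi$ that does not depend on $p$. They have the form $\beta_j=\lambda_jg_j$, where $g_j\sim\mathcal N(0,1)$ is independent of $\lambda_j\ge0$ and $\mathbb E\lambda_j^2=1$.

This includes the spike-and-slab prior, finite mixtures of centered normals, and the bridge prior with any exponent in $(0,2]$ (Polson et al., 2014).

**Assumption 2.** For fixed constants $\kappa>1$ and $\kappa_0\ge4\kappa$, the population satisfies $\kappa^{-1}I\preceq D\preceq\kappa I$ and

$$\mathbb E_F\exp\{x^TGx-\operatorname{tr}(GD)\}\le\exp(\kappa_0^2\|G\|_{\rm F}^2)\quad\text{for all symmetric }G\text{ with }\|G\|\le1/\kappa_0 .$$

The displayed condition is the Hanson–Wright inequality. For Gaussian populations it follows from the eigenvalue bound. With a suitable $\kappa_0$, it also holds when $D^{-1/2}x$ has independent sub-Gaussian coordinates (Rudelson and Vershynin, 2013) or when $x$ has the convex concentration property (Adamczak, 2015).

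The known noise level $v$ lies in a fixed interval $[v_-,v_+]$ with $0<v_-<v_+$. The interval may be as short as desired. We write $\bar{\mathbb E}$ for an expectation that also averages uniformly over $v$ in it. Constants may depend on $\pi,\kappa,\kappa_0,v_-,v_+$ and on the quantities fixed at the start of each statement. They never depend on $p$, $n$, the population or its prior.

### 2.2 Exact Likelihood and Its Gaussian Approximation

Let $F$ be drawn from any prior $\Pi$ on populations satisfying Assumption 2. The prior may encode block structure, a genetic map, or the information in a panel from another ancestry. The exact likelihood $\mathcal L(b\mid\beta,R_n)$ is the average of $\mathcal N(D\beta,vD)$ over the law of $D$ given $R_n$.

For matrices $M$ and $V\succ0$ computed from the panel, the error of the working likelihood $\mathcal N(M\beta,V)$ is

$$\begin{aligned}&\mathbb E\,{\rm KL}\big(\mathcal L(b\mid\beta,R_n)\,\|\,\mathcal N(M\beta,V)\big)\\&\quad=\tfrac12\mathbb E\Big[\log\det(2\pi V)+\operatorname{tr}V^{-1}\{(D-M)(D-M)^T+vD\}\Big]-h(b\mid\beta,R_n).\end{aligned}\tag{2}$$

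Matching moments minimizes this error. The minimizer is the *corrected likelihood* $\mathcal N(M_n\beta,V_n)$, where

$$M_n=\mathbb E[D\mid R_n],\qquad S_n=\mathbb E[(D-M_n)^2\mid R_n],\qquad V_n=S_n+vM_n.\tag{3}$$

Its error is

$$\mathcal E_n(v)=\tfrac12\mathbb E\log\det(2\pi eV_n)-h(b\mid\beta,R_n).\tag{4}$$

Moment matching alone gives only $\mathcal E_n(v)=O(p)$, which is the order of all the information in $b$. Our first result shows that the error is negligible on this scale.

**Theorem 1.** *Fix $\varepsilon>0$. There are constants $C$ and $p_0$ such that, for every $p\ge p_0$ and every prior $\Pi$,*

$$\#\Big\{n\ge0:\ \sup_{v\in[v_-,v_+]}\mathcal E_n(v)>\varepsilon p\Big\}\le C\sqrt p .$$

The proof is in supplement Sections S1 and S2. The exceptional sizes may depend on $\Pi$. When $n\gg\sqrt p$, discarding a uniformly random number of individuals, up to $C\sqrt p/\varepsilon$, avoids them with probability at least $1-\varepsilon$.

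The conclusion does not come from learning $D$. In the example of Section S5, the estimation error $\mathbb E\|D-M_n\|_{\rm F}^2=\mathbb E\operatorname{tr}S_n$ remains of order $p$ for all $n=o(p)$. The term $S_n$ is then essential. By (2), omitting it adds

$$\tfrac12\mathbb E\{\operatorname{tr}A-\log\det(I+A)\},\qquad A=(vM_n)^{-1/2}S_n(vM_n)^{-1/2},$$

to the error, and this is of order $p$. Unlike the sampling noise $vM_n$, the term $S_n$ does not shrink as the GWAS grows.

### 2.3 Validity of the Corrected Posterior

Call a pair of symmetric matrices $(M,S)$ *regular* if $\kappa^{-1}I\preceq M\preceq\kappa I$ and $0\preceq S\preceq\kappa^2I$. The pair in (3) is regular. For any regular pair, the likelihood $\mathcal N(M\beta,V)$ with $V=S+vM$ is bounded and positive, so every proper prior gives a proper posterior. No component of $b$ is discarded. The usual Gibbs samplers apply, with $MV^{-1}M$ as the precision contributed by the data and $MV^{-1}b$ as the linear term.

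Let $f$ be a Borel function with $|f(x)|\le1+|x|$, applied to vectors coordinatewise. The choices $f(x)=x$, $\mathbf 1\{x\ne0\}$ and $\mathbf 1\{x\le t\}$ give PRS weights, inclusion probabilities and marginal distribution functions.

**Theorem 2.** *Fix $\varepsilon>0$ and $f$. Let $\hat f$ be the posterior expectation of $f(\beta)$ under the corrected likelihood. There are constants $C$ and $p_0$ such that, for every $p\ge p_0$, every prior $\Pi$, and all but at most $C\sqrt p$ values of $n$,*

$$\frac1p\,\bar{\mathbb E}\,\big\|\hat f-\mathbb E[f(\beta)\mid b,R_n]\big\|^2\le\varepsilon .$$

The proof is in supplement Section S3. A likelihood error of $o(p)$ can change a posterior at a phase transition, and the average over $v$ removes the effect of such points.

## 3 Guarantees without a Prior on LD

### 3.1 Completeness and Calibration of Gaussian Likelihoods

A *Gaussian-likelihood rule* selects a regular pair $(M,S)$ from the reference data alone, possibly at random. It then reports the posterior expectation $\hat f$ of $f(\beta)$ under the prior $\pi^{\otimes p}$ and the likelihood $\mathcal N(M\beta,S+vM)$.

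In the next theorem the population is fixed and unknown. It ranges over a class $\mathcal F$ of populations that satisfies Assumption 2 and is compact in total variation. One example is the class of all Gaussian populations with $\kappa^{-1}I\preceq D\preceq\kappa I$. We write $\|u\|_T^2=u^TTu$.

**Theorem 3.** *Fix $\varepsilon>0$, $f$ and an integer $k$. There are constants $C$ and $p_0$ such that the following holds for all $p\ge p_0$, all $n\ge0$ and every such class $\mathcal F$.*

*Let $\varphi(b,R_n)$ be any estimator of $f(\beta)$, let $T=T(R_n)$ satisfy $0\preceq T\preceq I$, and let $\psi_1,\dots,\psi_k:\mathbb R\to[-1,1]$ be Borel. Then there is a Gaussian-likelihood rule $\hat f$, using at most $n+C\sqrt p$ reference individuals, such that for every $F\in\mathcal F$,*

$$\bar{\mathbb E}_F\|\hat f-f(\beta)\|_T^2\le\mathbb E_{F,\,v=v_+}\|\varphi-f(\beta)\|_T^2+\varepsilon p,\tag{5}$$

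$$\Big|\bar{\mathbb E}_F\sum_{j=1}^p\{f(\beta_j)-\hat f_j\}\,\psi_i(\hat f_j)\Big|\le\varepsilon p,\qquad i=1,\dots,k.\tag{6}$$

The proof is in supplement Section S4. The rule's GWAS is larger than the competitor's by a factor of at most $v_+/v_-$, which can be fixed arbitrarily close to one.

Inequality (5) covers projection, variance truncation, penalized regression and every other way of processing the two data sources. Inequality (6) is calibration. For example, take $f(x)=\mathbf 1\{x\ne0\}$ and let the $\psi_i$ indicate bins of $[0,1]$. In each bin, the expected number of causal SNPs then equals the expected sum of the reported probabilities, up to $\varepsilon p$.

With $f(x)=x$, the weight $T$ turns (5) into a statement about prediction. If the LD matrix of the target cohort is known and bounded, take $T$ proportional to it. The same applies to a cohort of size proportional to $p$ whose genotypes are included in $R_n$. Its sample covariance has bounded norm outside an event of probability $e^{-p}$, by the argument in Lemma S2.

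### 3.2 Failure below the Square-Root Threshold

When $\pi$ is Gaussian, every likelihood of the form $\mathcal N(M\beta,V)$ gives a posterior mean that is linear in $b$. The next result shows that such rules can be strictly inferior when the panel is a small multiple of $\sqrt p$.

**Theorem 4.** *Let $\pi=\mathcal N(0,1)$. There is $c>0$ such that, for all large $p$ divisible by three, some prior on Gaussian populations with unit variances and satisfying Assumption 2 has the following property. For each $v\in[v_-,v_+]$ there is an estimator $\varphi_v(b)$, using no reference data, such that*

$$\mathbb E\|\varphi_v(b)-\beta\|^2\le\mathbb E\|A(R_n)\,b-\beta\|^2-cp$$

*for every $n\le c\sqrt p$ and every matrix-valued function $A$. Consequently, $C\sqrt p$ cannot be replaced by $o(\sqrt p)$ in any of Theorems 1–3.*

The proof is in supplement Section S5. The obstruction is uncertainty about the LD scores $(D^2)_{jj}$, which govern the variances of the summary statistics. In the example, the panel carries only $O(n^2/p)$ nats per SNP about these scores. Below $\sqrt p$, the LD error therefore acts as a normal scale mixture.

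### 3.3 Choosing an LD Approximation without Phenotypes

The rule in Theorem 3 comes from a minimax argument and is not explicit. Given candidates, however, can be compared directly. Hold out two groups of $r$ reference individuals, with sample second-moment matrices $\hat D$ and $\hat D'$. Score a regular pair built from the remaining individuals by

$$\log\det V+\operatorname{tr}V^{-1}\{(\hat D-M)(\hat D'-M)+v\hat D\},\qquad V=S+vM.$$

Take $r=C\sqrt p$ with $C$ large enough. By Lemma S2 and a union bound, with probability tending to one the score is within $\varepsilon p$ of its value at $\hat D=\hat D'=D$, simultaneously for $e^p$ candidates. By (2), that value is twice the likelihood error at the true $D$, up to a term common to all candidates. Block sizes, ranks and regularization levels can therefore be ranked by likelihood error without validation phenotypes.

## 4 Discussion

Learning an unstructured LD matrix takes a panel at least proportional to $p$. Our results show that a panel of order $\sqrt p$ already suffices for the remaining uncertainty to act as Gaussian noise. Above this size, a method loses nothing to leading order by choosing two matrices, an estimate $M$ of LD and an estimate $S$ of its squared error, and then applying Bayes' rule.

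The results have limits. We take (1) as the sampling model, the effect-size distribution as known, and the population LD as well conditioned, although the panel's sample covariance may be singular. The guarantees are averages over SNPs and do not certify a single locus. We have not optimized the constants or provided an efficient way to compute (3) for a general prior. Theorem 3 also does not cover a loss weighted by the unknown $D$ itself. That loss involves cubic functions of $D$, and its threshold may be different.

---

# Supplementary Material

We use the chain rule, convexity and data processing for relative entropy, Gaussian concentration for Lipschitz functions, and the following standard facts.

* **(F1)** For any kernel $\nu$, $I(\Theta;W\mid X)\le\mathbb E\,{\rm KL}(\mathcal L(W\mid\Theta,X)\,\|\,\nu(\cdot\mid X))$.
* **(F2)** For any event $A$, $P(A)\le\{{\rm KL}(P\|Q)+\log2\}/\log\{1/Q(A)\}$.
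* **(F3)** If $\gamma=\mathcal N(0,\Gamma)$, then ${\rm KL}(\nu\|\gamma)\le\frac12\|\Gamma\|\int\|\nabla\log(d\nu/d\gamma)\|^2\,d\nu$ (Gross, 1975).
* **(F4)** Any $\nu$ can be coupled with $\gamma=\mathcal N(0,I)$ at mean squared distance at most $2\,{\rm KL}(\nu\|\gamma)$ (Talagrand, 1996).
* **(F5)** Any $\nu$ can be coupled with a product measure $\mu$ on $\mathbb R^p$ at mean Hamming distance at most $\{p\,{\rm KL}(\nu\|\mu)/2\}^{1/2}$ (Marton, 1986).

The symbols $z'$ and $z''$ denote fresh standard Gaussian vectors.

## S1 Gaussian Approximation of Predictive Distributions

The following proposition combines two known ideas. One is pinning, or conditioning on a few extra observations (Montanari, 2008; Raghavendra and Tan, 2012). The other is the Hermite argument that a nearly additive score is nearly linear (Brown, 1982; Barron, 1986). Here the resulting linear map depends on the hidden covariance, and we show that one more observation reveals it.

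**Proposition S1.** *Let $\Gamma$ be any random $d\times d$ covariance matrix with $K^{-1}I\preceq\Gamma\preceq KI$, and put $\tau=1/(2K)$. Given $\Gamma$, let $W\sim\mathcal N(0,\Gamma)$ and $U_1,U_2,\ldots\sim\mathcal N(0,\Gamma-\tau I)$ be independent. Write $Z_m=(U_1,\dots,U_m)$ and $\bar\Gamma_m=\mathbb E[\Gamma\mid Z_m]$. Then*

$$\sum_{m\ge1}\mathbb E\,{\rm KL}\big(\mathcal L(W\mid Z_m)\,\|\,\mathcal N(0,\bar\Gamma_m)\big)\le450K^4d.\tag{S1}$$

*Moreover, for every $m\ge1$,*

$$h(W)\ge\tfrac12\mathbb E\log\det(2\pi e\bar\Gamma_m)-\frac{450K^4d}{m},\qquad I(\Gamma;Z_m)\le\frac{md}2\log(2K^2).\tag{S2}$$

*Proof.* The negative gradient of the log predictive density is $s_m(w)=\mathbb E[\Gamma^{-1}\mid W=w,Z_m]\,w$. The sequence $s_m(W)=\mathbb E[\Gamma^{-1}W\mid W,Z_m]$ is a martingale. Hence the increments $\delta_m=\mathbb E\|s_{m+1}(W)-s_m(W)\|^2$ satisfy

$$\sum_{m\ge0}\delta_m\le\mathbb E\|\Gamma^{-1}W\|^2\le Kd.$$

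Fix $m\ge0$ and write $s=s_m$.

*Step 1: the score is nearly additive.* Set $W'=U_{m+1}+\sqrt\tau z'$, which is an independent copy of $W$ given $(\Gamma,Z_m)$. Let $H=\mathbb E[\Gamma^{-1}\mid W,W',Z_m]$. Then $HW=\mathbb E[s_{m+1}(W)\mid W,W',Z_m]$, so Jensen's inequality gives

$$\mathbb E\|HW-s(W)\|^2\le\delta_m.$$

The matrix $H$ depends on $(W,W')$ only through $WW^T+W'W'^T$. Orthogonal mixing of the pair preserves both this statistic and the joint law with $(\Gamma,Z_m)$. The last bound therefore holds, with the same $H$, when $W$ is replaced by $W'$ or by $W^\circ=(W+W')/\sqrt2$. By the triangle inequality,

$$\mathbb E\Big\|s(W^\circ)-\frac{s(W)+s(W')}{\sqrt2}\Big\|^2\le(1+\sqrt2)^2\delta_m.\tag{S3}$$

*Step 2: the score is nearly linear given $\Gamma$.* Condition on $(\Gamma,Z_m)$ and expand $s=\sum_{k\ge0}s^{(k)}$ into Hermite components under $\mathcal N(0,\Gamma)$. Write $s^{(1)}(w)=Bw$, where $B=B(\Gamma,Z_m)$. Conditioning the vector in (S3) further on $W$ gives

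$$(1-\sqrt2)s^{(0)}+\sum_{k\ge2}(2^{-k/2}-2^{-1/2})s^{(k)}(W).$$

The terms are orthogonal, and each coefficient has absolute value at least $(\sqrt2-1)/2$. Thus

$$\mathbb E\|s(W)-BW\|^2\le4(1+\sqrt2)^4\delta_m\le136\,\delta_m.\tag{S4}$$

*Step 3: the next observation reveals $B$.* Define

$$\hat B=\tau^{-1/2}\,\mathbb E_{z'}\big[s(U_{m+1}+\sqrt\tau z')\,z'^T\big],$$

which is a function of $Z_{m+1}$. Applied to the map $w\mapsto Bw$, the same formula returns $B$. Bessel's inequality therefore gives

$$\|\hat B-B\|_{\rm F}^2\le\tau^{-1}\mathbb E_{z'}\|s(W')-BW'\|^2.$$

Given $\Gamma$, the vector $W$ is independent of $(B,\hat B)$. Together with (S4), this yields $\mathbb E\|(\hat B-B)W\|^2\le272K^2\delta_m$. Consequently,

$$\mathbb E\|s_{m+1}(W)-\hat BW\|^2\le(1+\sqrt{136}+\sqrt{272}\,K)^2\delta_m\le900K^2\delta_m.$$

*Step 4: relative entropy.* Given $Z_{m+1}$, the expectations of $s_{m+1}(W)W^T$ and $WW^T$ are $I$ and $\bar\Gamma_{m+1}$. The best linear approximation to $s_{m+1}(W)$ is therefore $\bar\Gamma_{m+1}^{-1}W$, and the last bound also holds with $\bar\Gamma_{m+1}^{-1}$ in place of $\hat B$. By (F3), term $m+1$ of (S1) is at most $450K^3\delta_m$. Summing over $m$ proves (S1).

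For (S2), choose $k\le m$ whose term in (S1) is at most $450K^4d/m$. That term equals $\frac12\mathbb E\log\det(2\pi e\bar\Gamma_k)-h(W\mid Z_k)$. We have $h(W)\ge h(W\mid Z_k)$, and Jensen's inequality gives $\mathbb E\log\det\bar\Gamma_k\ge\mathbb E\log\det\bar\Gamma_m$. This proves the first bound. The second follows from $h(U_i)\le\frac d2\log(2\pi eK)$ and $h(U_i\mid\Gamma)\ge\frac d2\log(2\pi e\tau)$. ∎

## S2 Proof of Theorem 1

Proposition S1 uses side information worth $O(p)$ nats. We show that $O(\sqrt p)$ reference individuals can replace any such side information for the purpose of estimating quadratic functions of $D$. This takes three lemmas. The first is a form of the random coding argument of Shannon (1959).

**Lemma S1.** *Suppose $I(\Theta;W\mid X)\le J$. Let $\ell(w)=\ell(\Theta,X,w)$ be a real-valued loss, let $0<\zeta<1$, and put $L=\lceil\zeta^{-2}e^{(J+1)/\zeta}\rceil$. Given $X$, draw $W_1,\dots,W_L$ from $\mathcal L(W\mid X)$, independently of each other and of $(\Theta,W)$. Then $\min_i\ell(W_i)\le\ell(W)$ with probability at least $1-3\zeta$.*

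*Proof.* Let $r$ be the density of $\mathcal L(W\mid\Theta,X)$ with respect to $\nu=\mathcal L(W\mid X)$. Since $r\log(1/r)\le1$, we have $\mathbb E(\log r(W))_+\le J+1$. Hence $r(W)>e^{(J+1)/\zeta}$ with probability at most $\zeta$.

Put $\alpha=\zeta e^{-(J+1)/\zeta}$ and choose $u=u(\Theta,X)$ with $\nu(\ell<u)\le\alpha\le\nu(\ell\le u)$. Then $\mathbb P\{\ell(W)<u\}\le2\zeta$, while $\mathbb P\{\min_i\ell(W_i)>u\}\le(1-\alpha)^L\le\zeta$. ∎

The second lemma concerns a split-sample estimator of the kind used by Kong and Valiant (2017). Its exponent $r^2$ is the source of the square root.

**Lemma S2.** *Let $\hat D$ and $\hat D'$ be the second-moment matrices of two independent samples of size $r\le p$ from a population satisfying Assumption 2. There is an event $\Omega$ of probability at least $1-e^{-p}$ such that, for all fixed matrices $A,H$ of norm at most one and all $0<t\le1$,*

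$$\mathbb P\{|\operatorname{tr}A(\hat D-D)|>tp\}\le2e^{-ct^2rp},$$

$$\mathbb P\big(\Omega\cap\{|\operatorname{tr}A(\hat DH\hat D'-DHD)|>2tp\}\big)\le4e^{-ct^2r^2}.$$

*Proof.* Apply Assumption 2 to multiples of the symmetric part of a matrix $G$. Chernoff's bound gives

$$\mathbb P\{|\operatorname{tr}G(\hat D-D)|>u\}\le2\exp\{-cr\min(u^2/\|G\|_{\rm F}^2,\ u/\|G\|)\}.\tag{S5}$$

The first claim follows from $\|A\|_{\rm F}^2\le p$.

Next take $G=ww^T$, with $w$ in a $1/4$-net of the unit sphere of size at most $9^p$, and let $u$ be a large multiple of $p/r$. A union bound shows that $\Omega=\{\|\hat D\|\le Cp/r\}$ has probability at least $1-e^{-p}$. Since $\hat D$ has rank at most $r$, on $\Omega$ we also have $\|\hat D\|_{\rm F}^2\le C^2p^2/r$. Now write

$$\operatorname{tr}A(\hat DH\hat D'-DHD)=\operatorname{tr}A\hat DH(\hat D'-D)+\operatorname{tr}HDA(\hat D-D).$$

Apply (S5) with $u=tp$ to each term, conditioning on $\hat D$ in the first. The exponents are at least $ct^2r^2$ and $ct^2rp$, respectively. ∎

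Fix a truncation level $\rho\ge1$ and set

$$\Lambda=\operatorname{diag}(\lambda_j\mathbf 1\{\lambda_j\le\rho\}),\qquad\Theta=(D,\ D\Lambda^2D),\qquad X_n=(\lambda,R_n).$$

Pairs of matrices carry the Frobenius inner product. Call $n$ *$(J,\delta)$-stable* if every random variable $Z$ with $I(F;Z\mid X_n)\le Jp$ satisfies

$$\mathbb E\big\|\mathbb E[\Theta\mid X_n,Z]-\mathbb E[\Theta\mid X_n]\big\|_{\rm F}^2\le\delta p.\tag{S6}$$

**Lemma S3.** *Fix $\rho$, $J$ and $\delta$. For all large $p$ and every prior $\Pi$, at most $C\sqrt p$ values of $n$ fail to be $(J,\delta)$-stable.*

*Proof.* Let $a_n=\mathbb E\|\Theta-\mathbb E[\Theta\mid X_n]\|_{\rm F}^2$, which is nonincreasing in $n$. Any two possible values of $\Theta$ or of its conditional expectations are within squared distance $C_0p$, where $C_0=8\kappa^4\rho^4$.

Take $Z$ as in the definition and put $A=\mathbb E[\Theta\mid X_n,Z]$. Fix a small $\zeta>0$. Lemma S1 gives a list $A_1,\dots,A_L$, generated from $X_n$ alone, with $\log L\le C(J,\zeta)p$. With probability at least $1-3\zeta$, some member of the list is at least as close to $\Theta$ as $A$ is.

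Use the next $2r$ reference individuals to form $\hat\Theta=(\hat D,\hat D\Lambda^2\hat D')$, where $r=\lceil C_1\sqrt p\rceil$. Apply Lemma S2 conditionally on $F$, $X_n$ and the list. If $C_1$ is large enough, then for large $p$ a union bound gives

$$\max_i|\langle A_i,\hat\Theta-\Theta\rangle|\le\zeta p$$

with probability at least $1-\zeta$. On this event, the member $\hat A$ that minimizes $\|A_i\|_{\rm F}^2-2\langle A_i,\hat\Theta\rangle$ satisfies

$$\|\hat A-\Theta\|_{\rm F}^2\le\min_i\|A_i-\Theta\|_{\rm F}^2+4\zeta p.$$

Since $\hat A$ is a randomized function of $X_{n+2r}$,

$$a_{n+2r}\le\mathbb E\|A-\Theta\|_{\rm F}^2+4(1+C_0)\zeta p.$$

Choose $\zeta$ so that the last term is at most $\delta p/2$. The left side of (S6) equals $a_n-\mathbb E\|A-\Theta\|_{\rm F}^2$, and so is at most $a_n-a_{n+2r}+\delta p/2$. Every unstable $n$ therefore has $a_n-a_{n+2r}>\delta p/2$. Because

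$$\sum_{n\ge0}(a_n-a_{n+2r})\le2ra_0\le2rC_0p,$$

there are at most $4rC_0/\delta$ such values. ∎

*Proof of Theorem 1.* Let $\theta=\mathbb E[\lambda_1^2\mathbf 1\{\lambda_1>\rho\}]$. Below, $C$ does not depend on $\rho$, and neither $C$ nor $C_\rho$ depends on the parameters $m$ and $\delta$. All bounds are uniform in $v$.

*Step 1: truncation.* Put $\tilde b=D\Lambda g+\sqrt vD^{1/2}z$, so that $\mathbb E\|\tilde b-b\|^2\le\kappa^2\theta p$. We compare entropies as in Polyanskiy and Wu (2016).

The density $q$ of $b$ given $(g,X_n)$ is a convolution with $\mathcal N(0,(v/\kappa)I)$. Hence $-\nabla^2\log q\preceq(\kappa/v)I$ and $\mathbb E\|\nabla\log q(b)\|^2\le\kappa p/v$. Taylor's theorem and the Cauchy–Schwarz inequality give

$$h(\tilde b\mid g,X_n)\le-\mathbb E\log q(\tilde b)\le h(b\mid g,X_n)+C\sqrt\theta\,p.\tag{S7}$$

Also $h(b\mid g,X_n)=h(b\mid\beta,R_n)$, because the conditional law of $b$ depends on $(g,\lambda)$ only through $\beta$.

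*Step 2: Gaussian approximation.* Given $(F,X_n)$, the vector $(g,\tilde b)$ is centered Gaussian with covariance

$$\Gamma=\begin{pmatrix}I&\Lambda D\\D\Lambda&D\Lambda^2D+vD\end{pmatrix}=\begin{pmatrix}I&0\\D\Lambda&I\end{pmatrix}\begin{pmatrix}I&0\\0&vD\end{pmatrix}\begin{pmatrix}I&\Lambda D\\0&I\end{pmatrix}.$$

The factorization shows that $K^{-1}I\preceq\Gamma\preceq KI$ for some $K=K(\rho)$. Fix $m\ge1$, set $J=\max\{\kappa^2,m\log(2K^2)\}$, and let $n$ be $(J,\delta)$-stable.

Apply Proposition S1 conditionally on $X_n$, with $d=2p$. Its variable $Z_m$ satisfies $I(F;Z_m\mid X_n)\le Jp$. Given $\lambda$, the matrix $\Gamma$ is an affine function of $\Theta$ with Lipschitz constant at most $C_\rho$. Thus (S6) gives

$$\mathbb E\big\|\mathbb E[\Gamma\mid X_n,Z_m]-\mathbb E[\Gamma\mid X_n]\big\|_{\rm F}^2\le C_\rho\delta p.$$

On $d\times d$ matrices bounded below by $K^{-1}I$, the function $\log\det$ is $K\sqrt d$-Lipschitz in the Frobenius norm. We may therefore replace $\bar\Gamma_m$ in (S2) by $\mathbb E[\Gamma\mid X_n]$ at a cost of $C_\rho\sqrt\delta\,p$. Subtracting $h(g)$ and taking a Schur complement, we obtain

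$$h(\tilde b\mid g,X_n)\ge\tfrac12\mathbb E\log\det(2\pi e\tilde V)-C_\rho(m^{-1}+\sqrt\delta)\,p,\tag{S8}$$

where

$$\tilde V=\sum_j\Lambda_{jj}^2G_j+vM_n,\qquad G_j=\operatorname{Cov}(De_j\mid R_n),\qquad\sum_jG_j=S_n.$$

*Step 3: averaging the local scales.* Let $Z$ be $D$ plus a matrix of independent standard normal entries. By (F1), $I(F;Z\mid X_n)\le\frac12\mathbb E\|D\|_{\rm F}^2\le Jp$. Linear regression on column $j$ of $Z$ reduces the mean squared error of column $j$ of $D$ by

$$\operatorname{tr}\{G_j(G_j+I)^{-1}G_j\}\ge\|G_j\|_{\rm F}^2/(1+\kappa^2).$$

The conditional expectation does at least as well, so (S6) implies $\sum_j\mathbb E\|G_j\|_{\rm F}^2\le(1+\kappa^2)\delta p$.

The variables $\Lambda_{jj}^2$ have mean $1-\theta$ and are independent of each other and of $R_n$. Hence

$$\mathbb E\big\|\tilde V-\{(1-\theta)S_n+vM_n\}\big\|_{\rm F}^2\le\rho^4(1+\kappa^2)\delta p.$$

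Both $\tilde V$ and $V_n$ are bounded below by $(v/\kappa)I$, so

$$\mathbb E|\log\det\tilde V-\log\det V_n|\le(C_\rho\sqrt\delta+C\theta)\,p.$$

Combining this with (4), (S7) and (S8) gives

$$\sup_v\mathcal E_n(v)\le\{C\sqrt\theta+C_\rho(m^{-1}+\sqrt\delta)\}\,p.$$

Choose $\rho$, then $m$, then $\delta$ to make the right side at most $\varepsilon p$. Lemma S3 bounds the number of unstable $n$ by a constant multiple of $\sqrt p$. ∎

## S3 Proof of Theorem 2

We work along an arbitrary sequence of problems with $p\to\infty$. Let $U$ denote observed side data. Let $\Sigma=\Sigma(U)$ be symmetric with spectrum in a fixed compact subset of $(0,\infty)$, and let $0\preceq T=T(U)\preceq I$.

For $t>0$, let $Q_t$ be the law of $(U,\beta,y)$ in which $\beta\sim\pi^{\otimes p}$ is independent of $U$ and $y=\beta+\sqrt t\,\Sigma^{1/2}z$. For any law $P$ of such a triple, put

$$m_P=\mathbb E_P[f(\beta)\mid U,y],\qquad e(P)=p^{-1}\mathbb E_P\|f(\beta)-m_P\|_T^2.$$

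All laws below have the same marginal for $U$.

Call a sequence of random vectors $\xi$ *tame* if

$$\lim_{A\to\infty}\limsup_{p\to\infty}\frac1p\sum_j\mathbb E[\xi_j^2\mathbf 1\{|\xi_j|>A\}]=0.$$

Sums of tame sequences are tame, and so is any sequence with $\mathbb E\|\xi\|^2=o(p)$. We write $P\approx Q_t$ if ${\rm KL}(P\|Q_t)=o(p)$ and $\beta$ is tame under $P$.

**Lemma S4.** *If ${\rm KL}(P\|Q_t)=o(p)$, then $y-\beta$ is tame under $P$. If $P\approx Q_t$, there is a coupling of $(U,\beta,y)\sim P$ and $(U,\beta^\circ,y^\circ)\sim Q_t$ such that*

$$\mathbb E\|y-y^\circ\|^2+\mathbb E\|\phi(\beta)-\phi(\beta^\circ)\|^2=o(p)$$

*for every fixed Borel function $\phi$ of at most linear growth.*

*Proof.* Write $z=(t\Sigma)^{-1/2}(y-\beta)$. By the chain rule, the expected relative entropy of $\mathcal L_P(\beta\mid U)$ from $\pi^{\otimes p}$ is $o(p)$, and so is that of $\mathcal L_P(z\mid U,\beta)$ from $\mathcal N(0,I)$.

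Given $(U,\beta)$, use (F4) to couple $z$ with a standard Gaussian $z^\circ$ so that $\mathbb E\|z-z^\circ\|^2=o(p)$. This proves the first claim.

Given $U$, use (F5) to couple $\beta$ with $\beta^\circ\sim\pi^{\otimes p}$ at mean Hamming distance $o(p)$. Take $\beta^\circ$ and $(z,z^\circ)$ independent given $(U,\beta)$, and set $y^\circ=\beta^\circ+\sqrt t\,\Sigma^{1/2}z^\circ$. Then $(U,\beta^\circ,y^\circ)\sim Q_t$. Tameness gives

$$\mathbb E\sum_j\{1+\beta_j^2+(\beta_j^\circ)^2\}\mathbf 1\{\beta_j\ne\beta_j^\circ\}=o(p),$$

which proves the second claim. ∎

**Lemma S5.** *Fix $0<t_1<t_2$. If $P_1\approx Q_{t_1}$ and $P_2\approx Q_{t_2}$, then $e(P_1)\le e(P_2)+o(1)$.*

*Proof.* By Lemma S4, replacing $f$ with a bounded function $f_0$ changes each $e(P_i)^{1/2}$ by at most $\|f-f_0\|_{L^2(\pi)}+o(1)$. Trigonometric polynomials with real frequencies are dense in $L^2(\pi)$. We may therefore assume that $f(x)=\sum_lc_l\cos(\omega_lx+\vartheta_l)$ is a fixed finite sum. Let $(U,\beta^{(i)},y^{(i)})\sim P_i$, and fix $s\in(t_1,t_2)$.

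*Step 1: split the better observation.* Using the Gaussian splitting device (see, for example, Rasines and Young, 2023), put

$$y'=y^{(1)}+\sqrt{s-t_1}\,\Sigma^{1/2}z',\qquad y''=y^{(1)}-\frac{t_1}{\sqrt{s-t_1}}\,\Sigma^{1/2}z'.$$

If $P_1$ were exactly $Q_{t_1}$, then given $(U,\beta^{(1)})$ these vectors would be independent Gaussians with mean $\beta^{(1)}$. Their covariances would be $s\Sigma$ and $t''\Sigma$, where $t''=t_1+t_1^2/(s-t_1)$. By data processing, $\mathcal L(U,\beta^{(1)},y')\approx Q_s$.

*Step 2: imitate the worse observation with $o(p)$ nats.* Let $a=\sqrt{s/t_2}<1$ and $\tilde y=\beta^{(2)}+a(y^{(2)}-\beta^{(2)})$. Then $\mathcal L(U,\beta^{(2)},\tilde y)\approx Q_s$. By Lemma S4, we can couple both triples through a common $Q_s$ triple so that

$$\mathbb E\|y'-\tilde y\|^2+\mathbb E\|f(\beta^{(1)})-f(\beta^{(2)})\|^2=o(p).\tag{S9}$$

Set $y^-=\tilde y+\sqrt{a(1-a)t_2}\,\Sigma^{1/2}z''$. Draw $y^*$ afresh from the conditional law of $y^{(2)}$ given $(U,\beta^{(2)},y^-)$. Then $(U,\beta^{(2)},y^*)\sim P_2$, so $W=m_{P_2}(U,y^*)$ satisfies

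$$p^{-1}\mathbb E\|W-f(\beta^{(1)})\|_T^2\le e(P_2)+o(1).\tag{S10}$$

We claim that

$$I(\beta^{(1)};W\mid U,y')=o(p).\tag{S11}$$

If $P_2$ were exactly $Q_{t_2}$, the covariance of $y^--\beta^{(2)}$ and its cross-covariance with $y^{(2)}-\beta^{(2)}$ would both be $at_2\Sigma$. The conditional law used to draw $y^*$ would then be $\mathcal N(y^-,(1-a)t_2\Sigma)$. By the chain rule, the actual conditional law has expected relative entropy at most ${\rm KL}(P_2\|Q_{t_2})$ from this Gaussian.

Now apply (F1) with the kernel that draws $y^-\sim\mathcal N(y',a(1-a)t_2\Sigma)$ and then $y^*\sim\mathcal N(y^-,(1-a)t_2\Sigma)$. It gives

$$I(\beta^{(1)},\beta^{(2)},\tilde y;\ y^-,y^*\mid U,y')\le\frac{\mathbb E\|\Sigma^{-1/2}(\tilde y-y')\|^2}{2a(1-a)t_2}+{\rm KL}(P_2\|Q_{t_2}).$$

By (S9) the right side is $o(p)$, which proves (S11).

*Step 3: replace the side information by a test.* Fix $\zeta\in(0,1)$. Lemma S1, with (S10) and (S11), gives a kernel that generates from $(U,y')$ a list of $e^{o(p)}$ vectors $W_i$ satisfying

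$$p^{-1}\mathbb E\min_i\|W_i-f(\beta^{(1)})\|_T^2\le e(P_2)+C\zeta+o(1).$$

We take the kernel to be defined everywhere, with all coordinates of each $W_i$ bounded by $\|f\|_\infty$. Return to the variables of Step 1, generate the list from this kernel, and define

$$\tilde f_j=\sum_lc_l\exp(\omega_l^2t''\Sigma_{jj}/2)\cos(\omega_ly''_j+\vartheta_l).$$

Suppose first that the same construction is run under $Q_{t_1}$. Given $U$, $\beta^{(1)}$, $y'$ and the list, the vector $\tilde f$ has mean $f(\beta^{(1)})$. Each $\langle TW_i,\tilde f\rangle$ is a $C\sqrt p$-Lipschitz function of a standard Gaussian vector. Gaussian concentration and a union bound show that the event

$$\max_i|\langle TW_i,\tilde f-f(\beta^{(1)})\rangle|>\zeta p$$

has probability at most $e^{-c\zeta^2p}$ for large $p$. By (F2), it has probability $o(1)$ under $P_1$.

Select the $W_i$ that minimizes $\|W_i\|_T^2-2\langle TW_i,\tilde f\rangle$. Outside the event above, its loss is within $4\zeta p$ of the smallest loss in the list. It is a randomized estimator based on $(U,y^{(1)})$, and its loss is always at most $Cp$. Hence $e(P_1)\le e(P_2)+C\zeta+o(1)$. Let $\zeta\to0$. ∎

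**Lemma S6.** *If $P\approx Q_1$, then for every fixed $\eta\in(0,1)$,*

$$e(Q_{1-\eta})-o(1)\le e(P)\le e(Q_{1+\eta})+o(1),\tag{S12}$$

$$p^{-1}\mathbb E_P\|m_P-m_{Q_1}\|_T^2\le4\{e(Q_{1+\eta})-e(Q_{1-\eta})\}+o(1).\tag{S13}$$

*Proof.* Two applications of Lemma S5 give (S12).

Let $P'$ draw $(U,y)$ from $P$ and then draw $\beta$ from the posterior under $Q_1$. Then ${\rm KL}(P'\|Q_1)\le{\rm KL}(P\|Q_1)$. By Lemma S4, $y$ is tame under $P$ and hence under $P'$. The same lemma shows that $y-\beta$ is tame under $P'$. Therefore $P'\approx Q_1$, and by convexity $\tilde P=(P+P')/2\approx Q_1$.

The three laws $P$, $P'$ and $\tilde P$ share the marginal of $(U,y)$, and $m_{P'}=m_{Q_1}$. The variance formula for a mixture gives

$$e(\tilde P)=\tfrac12e(P)+\tfrac12e(P')+\frac1{4p}\mathbb E_P\|m_P-m_{Q_1}\|_T^2.$$

Applying (S12) to all three laws proves (S13). ∎

We now return to model (1).

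**Proposition S2.** *Let $(F,U)$ be independent of $(\beta,z)$. Let the regular pair $(M,S)$ and the weight $0\preceq T\preceq I$ be functions of $U$. Suppose that*

$$\sup_v\mathbb E\,{\rm KL}\big(\mathcal L(b\mid\beta,U)\,\|\,\mathcal N(M\beta,S+vM)\big)=o(p).\tag{S14}$$

*Let $\hat f$ be the posterior expectation under this working likelihood, and let $f^*=\mathbb E[f(\beta)\mid b,U]$. Then*

$$\bar{\mathbb E}\|\hat f-f^*\|^2=o(p),\qquad\bar{\mathbb E}\|\hat f-f(\beta)\|_T^2\le\mathbb E_{v=v_+}\|f^*-f(\beta)\|_T^2+o(p).$$

*Proof.* Put $y=M^{-1}b$ and $\Sigma_v=M^{-1}(S+vM)M^{-1}$. The true law $P_v$ of $(U,\beta,y)$ satisfies the hypothesis of Lemma S6 with $\Sigma=\Sigma_v$. The $o(1)$ terms there are uniform in $v$, because the lemma applies along every sequence $v=v_p$.

For $v>0$, let $e_*(v)$ be the value of $e(Q_1)$ when $\Sigma=\Sigma_v$. It is nondecreasing in $v$ and lies in $[0,4]$. With $c_0=\kappa^3+v_+$, we have $S+vM\preceq c_0M$ for $v\le v_+$. For $u=c_0\eta<v_-$, it follows that

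$$\Sigma_{v-u}\preceq(1-\eta)\Sigma_v\preceq(1+\eta)\Sigma_v\preceq\Sigma_{v+u}.$$

Thus (S12) and (S13) remain true with $e_*(v\pm u)$ in place of $e(Q_{1\pm\eta})$.

The average of $e_*(v+u)-e_*(v-u)$ over $[v_-,v_+]$ is at most $8u/(v_+-v_-)$. Taking $T=I$ in (S13), and letting $p\to\infty$ and then $u\to0$, proves the first claim.

For general $T$, (S12) shows that the average of $e(P_v)$ is at most

$$e_*(v_+-u)+\frac{8u}{v_+-v_-}+o(1)\le e(P_{v_+})+\frac{8u}{v_+-v_-}+o(1).$$

The risk of $\hat f$ exceeds that of $f^*$ by $\bar{\mathbb E}\|\hat f-f^*\|_T^2=o(p)$. Letting $u\to0$ proves the second claim. ∎

Since the sequence of problems was arbitrary, Proposition S2 has a uniform form. For every $\varepsilon>0$ there are $\delta>0$ and $p_0$ such that, if $p\ge p_0$ and the left side of (S14) is at most $\delta p$, both error terms are at most $\varepsilon p$. Otherwise, counterexamples with $\delta\to0$ and $p\to\infty$ would contradict the proposition.

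*Proof of Theorem 2.* Apply this uniform form with $U=R_n$ and $(M,S)=(M_n,S_n)$. Theorem 1, with $\delta$ in place of $\varepsilon$, verifies its hypothesis for all but $C\sqrt p$ values of $n$. ∎

## S4 Proof of Theorem 3

We use a separation argument of the kind underlying the complete class theorems of Wald (1950). Let $\mathcal X=\mathcal F\times\{0,\pm1,\dots,\pm k\}$, which is compact. For a Gaussian-likelihood rule that uses at most $n+C\sqrt p$ individuals, define a function on $\mathcal X$ by

$$u(F,0)=p^{-1}\big\{\bar{\mathbb E}_F\|\hat f-f(\beta)\|_T^2-\mathbb E_{F,\,v=v_+}\|\varphi-f(\beta)\|_T^2\big\},$$

$$u(F,\pm i)=\pm p^{-1}\bar{\mathbb E}_F\sum_j\{f(\beta_j)-\hat f_j\}\psi_i(\hat f_j),\qquad i=1,\dots,k.$$

We need a rule with $\sup_{\mathcal X}u\le\varepsilon$. Because rules may be randomized, these functions form a convex set $\mathcal U$.

*Step 1: each $u$ is upper semicontinuous with values in $[-\infty,\infty)$.* The working likelihood is a decreasing function of $\|V^{-1/2}(b-M\beta)\|^2$. The posterior mean of this quantity is therefore at most its prior mean. It follows that $\|\hat f\|^2\le C'(p+\|b\|^2)$ for every regular pair.

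Assumption 2 gives uniform integrability of $\|x\|^2$, so $D$ is a continuous function of $F$. The joint law of effects, summary statistics and panel is thus continuous in total variation. The integrands involving $\hat f$ are at most $C'(p+\|\beta\|^2+\|b\|^2)$ in absolute value, so they are uniformly integrable and their expectations are continuous in $F$. The risk of $\varphi$ is a supremum of expectations of truncated losses, and so is lower semicontinuous.

*Step 2: for every probability measure $\mu$ on $\mathcal X$, some $u\in\mathcal U$ has $\int u\,d\mu\le\varepsilon/2$.* Draw $(F,\iota)\sim\mu$, and let $\Pi$ be the marginal law of $F$. Fix a small $\delta>0$. With $C=C(\delta)$, Theorem 1 gives an integer $n'\in[n,n+C\sqrt p]$ such that $\sup_v\mathcal E_{n'}(v)\le\delta p$. Use the rule defined by $(M_{n'},S_{n'})$, which does not depend on the label $\iota$.

Apply Proposition S2 with $U=(R_{n'},\iota)$ and weight $T\mathbf 1\{\iota=0\}$. The relative entropy in (S14) is

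$$\mathcal E_{n'}(v)+I(\iota;b\mid\beta,R_{n'})\le\delta p+\log(2k+1).$$

For any prescribed $\varepsilon'>0$, both errors in that proposition are thus at most $\varepsilon'p$ when $\delta$ is small and $p$ is large, uniformly in $\mu$.

The estimator $\varphi$ is a function of $(b,U)$, so at $v_+$ its weighted risk is at least that of $f^*$. The label $0$ therefore contributes at most $\varepsilon'$ to $\int u\,d\mu$. For the other labels, conditioning on $(b,U)$ replaces $f(\beta_j)$ by $f_j^*$. Their total contribution is at most

$$p^{-1}\bar{\mathbb E}\sum_j|f_j^*-\hat f_j|\le\sqrt{\varepsilon'}.$$

Choose $\varepsilon'$ with $\varepsilon'+\sqrt{\varepsilon'}\le\varepsilon/2$.

*Step 3: separation.* Let $\mathcal G$ be the convex set of continuous functions on $\mathcal X$ that dominate some member of $\mathcal U$. If the theorem failed, $\mathcal G$ would be disjoint from the open convex set $\{g:\max g<\varepsilon\}$. The Hahn–Banach and Riesz theorems would then give a probability measure $\mu$ with $\int g\,d\mu\ge\varepsilon$ for all $g\in\mathcal G$. By Step 1, each $u\in\mathcal U$ is a decreasing limit of continuous functions. Hence $\int u\,d\mu\ge\varepsilon$ for all $u\in\mathcal U$, contradicting Step 2. ∎

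## S5 Proof of Theorem 4

Write $p=3q$ and $a=1-1/\kappa$. Choose $s\in\{0,1\}^{2q}$ uniformly among vectors with $q$ ones, and let $O$ be an independent Haar orthogonal $q\times q$ matrix. Let $B$ be the $2q\times q$ matrix whose rows with $s_j=1$ form $O$ and whose other rows vanish. Take $F=\mathcal N(0,D)$, where

$$D=\begin{pmatrix}I_{2q}&aB\\aB^T&I_q\end{pmatrix},\qquad D^2=\begin{pmatrix}I_{2q}+a^2\operatorname{diag}(s)&2aB\\2aB^T&(1+a^2)I_q\end{pmatrix}.\tag{S15}$$

The matrix $D$ has unit diagonal, and its eigenvalues $1$ and $1\pm a$ lie in $[1/\kappa,\kappa]$.

*Step 1: the panel says little about $(B,s)$.* Let $n\le q$. Let $X$ be the last $q$ columns of the $n\times p$ panel matrix, and let $Y$ be the columns selected by $s$. Given $(s,O)$,

$$Y=aXO^T+\sqrt{1-a^2}\,Z,$$

where $X$, $Z$ and the remaining columns are independent standard Gaussian matrices.

Let $H$ be the projection onto the row space of $X$. Replacing $O$ by $O(2H-I)$ preserves both the prior and the likelihood, and it changes the sign of $B(I-H)$. Therefore $\mathbb E[B\mid R_n]=\mathbb E[BH\mid R_n]$, and

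$$\|\mathbb E[B\mid R_n]\|_{\rm F}^2\le n.\tag{S16}$$

Given $s$, each of $X$ and $Y$ is marginally standard Gaussian. Applying (F1) with a standard Gaussian panel as the reference law gives $I(s;R_n)\le I(X;Y\mid s)$.

Given $X$, the matrix $XO^T$ has the law of $(XX^T)^{1/2}L$, where $L$ is a uniform $n\times q$ matrix with orthonormal rows. Compare the conditional law of $Y$ with the law of $a\sqrt q\,L+\sqrt{1-a^2}\,Z$. By (F1) and convexity,

$$\begin{aligned}I(s;R_n)&\le\frac{a^2}{2(1-a^2)}\,\mathbb E\|(XX^T)^{1/2}-\sqrt q\,I\|_{\rm F}^2\\&\le\frac{a^2}{2(1-a^2)}\,\frac{\mathbb E\|XX^T-qI\|_{\rm F}^2}{q}=\frac{a^2n(n+1)}{2(1-a^2)}.\end{aligned}$$

Subadditivity of entropy and the bound $\binom{2q}q\ge4^q/(2q+1)$ give

$$\sum_jI(s_j;R_n)\le I(s;R_n)+\log(2q+1).$$

By Pinsker's inequality,

$$\mathbb E\|\mathbb E[s\mid R_n]-\mathbb Es\|^2\le C(n^2+\log p).\tag{S17}$$

*Step 2: the panel barely improves linear rules.* Given $R_n$, the smallest risk of a rule $Ab$ is

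$$p-\operatorname{tr}(M_n\bar\Gamma^{-1}M_n),\qquad\bar\Gamma=\mathbb E[D^2+vD\mid R_n].$$

On the relevant range, this expression is $C\sqrt p$-Lipschitz in $(M_n,\bar\Gamma)$ for the Frobenius norm. By (S15)–(S17), its expectation differs from its value at $n=0$ by at most $C\{p(n^2+\log p)\}^{1/2}$. For $n\le c\sqrt p$, this is at most $\{Cc+o(1)\}p$.

*Step 3: a nonlinear rule does better.* At $n=0$, we have $M_0=I$ and $\bar\Gamma$ is diagonal. The best linear rule therefore acts coordinatewise.

For $j\le2q$, given $D$, the pair $(\beta_j,b_j)$ is centered Gaussian with variances $1$ and $1+v+a^2s_j$ and with covariance $1$. Thus

$$\mathbb E[\beta_j\mid b_j]=b_j\,\mathbb E\big[(1+v+a^2s_j)^{-1}\mid b_j\big].$$

The second factor is strictly decreasing in $|b_j|$, so this estimator is not linear. It improves on the best linear estimator by some $\gamma(v)>0$, which is continuous in $v$ and does not depend on $p$.

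Let $\varphi_v$ use this estimator on the first $2q$ coordinates and the best linear one on the rest. It beats every linear rule based on $R_n$ by at least

$$\Big\{\tfrac23\min_v\gamma(v)-Cc-o(1)\Big\}p.$$

For small enough $c$, this exceeds $cp$, which proves the stated inequality.

*Step 4: sharpness of Theorems 1–3.* Take $f(x)=x$. The corrected posterior mean is linear in $b$, so its mean squared distance from the exact posterior mean is at least $cp$ for every $n\le c\sqrt p$. All these sizes are exceptional in Theorem 2 when $\varepsilon<c$. By the uniform form of Proposition S2, they are also exceptional in Theorem 1 for small enough $\varepsilon$.

For Theorem 3, fix $v_+$ and take $n=0$, $T=I$ and $\varphi=\varphi_{v_+}$. The optimal linear risk in Step 2 is $Cp$-Lipschitz in $v$. If $v_-$ is close enough to $v_+$, every Gaussian-likelihood rule with at most $c\sqrt p$ reference individuals therefore has prior-averaged risk exceeding that of $\varphi$ by at least $cp/2$. For $\varepsilon<c/2$, inequality (5) then fails at some population of the form (S15). ∎
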